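# Cointegration of Latent Factors in Vector and Matrix Time Series: Optimal Estimation and Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider large vector- or matrix-valued time series whose latent factors are cointegrated and whose idiosyncratic components may all have unit roots. Let $T$ be the series length and $N$ the strength of the weakest factor. We prove that the minimax rate for estimating the cointegration space of the factors is
$$T^{-1}+T^{-1/2}N^{-1/4}+N^{-1}.$$
A closed-form low-frequency estimator attains this rate without knowing which idiosyncratic components are nonstationary. When $N\gg T^{2/3}$, an associated score test is asymptotically chi-squared whatever the idiosyncratic persistence, and has power at the minimax rate. When $T^{2/3}\ll N\ll T^2$ and the unit roots are widespread, the estimator is asymptotically normal. Its variance involves the geometric mean of two long-run covariance matrices, and we prove a matching Gaussian efficiency bound. In contrast, Johansen's test applied to extracted factors can reject the true cointegrating vector with probability tending to one whenever $1\ll N\ll T^2$, even if the loadings are known.

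## 1 Introduction

Factor models are a standard way to describe the trends shared by many economic series. For stationary idiosyncratic components, the theory for trending vector data is due to Bai (2004), with a recent extension to long-memory factors by Ammon, Hartl and Tschernig (2026). The matrix factor model of Wang, Liu and Chen (2019) and Chen and Fan (2023) has been carried over to trending data by Chen et al. (2025) and Li, Yan and Yao (2025). The last paper lets the factors be cointegrated and some idiosyncratic components be integrated of order one, or I(1). Its mPANIC method extends the PANIC method of Bai and Ng (2004) to matrices with weak factors.

The long-run content of such a model lies in the cointegrating relations, which separate permanent from transitory common movements. For observed series these relations can be estimated at rate $T$ and tested with chi-squared statistics (Phillips, 1991; Johansen, 1995); see Li and Xiao (2024) for matrices. For latent factors there is an obstacle. An extracted factor contains an average of the idiosyncratic components, and this average is itself I(1). The extracted factors are therefore not cointegrated. The problem is a practical one: Barigozzi, Lippi and Luciani (2021) cannot reject a unit root in nearly half of the idiosyncratic components of a US macroeconomic panel.

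The number of common trends can be determined despite this obstacle (Bai and Ng, 2004). Less is known about the relations themselves. The usual practice is to apply a standard cointegration method to the extracted factors (e.g., Gengenbach, Palm and Urbain, 2006). Barigozzi, Lippi and Luciani (2021) justify this for impulse responses, with rates that depend on the number of I(1) idiosyncratic components. Li, Yan and Yao (2025) estimate the factor paths uniformly when the unit roots occupy a small block of the matrix and $T$ is small relative to both dimensions, but do not estimate the cointegration space. We know of no earlier optimal rate or valid inference for this space when all idiosyncratic components may be I(1).

The present paper provides both. Write
$$\delta_{N,T}=T^{-1}+T^{-1/2}N^{-1/4}+N^{-1}, \tag{1.1}$$
where, for strong factors, $N$ is of the order of the number of series. We show that $\delta_{N,T}$ is the minimax rate. There are three regimes.

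| Factor strength | Minimax rate | Source of the limit |
|---|---|---|
| $N\gtrsim T^2$ | $T^{-1}$ | the same as for observed factors |
| $T^{2/3}\lesssim N\lesssim T^2$ | $T^{-1/2}N^{-1/4}$ | idiosyncratic noise at the lowest frequencies |
| $N\lesssim T^{2/3}$ | $N^{-1}$ | lack of identification |

For example, if $N\asymp T$, the optimal error is $T^{-3/4}$, whereas Johansen's estimator has error of exact order $T^{-1/2}$ in the example of Section 4.3. Super-consistency thus survives even if no combination of the observed series is stationary. The middle rate has a simple explanation. At frequency $\omega$ a trend has spectrum of order $\omega^{-2}$, and the extracted equilibrium error has spectrum of order $1+(N\omega^2)^{-1}$. Their ratio, summed over the Fourier frequencies, is of order $T\min(T,N^{1/2})$.

Several ingredients of our method are known. Low-frequency transforms are used in cointegration analysis by Bierens (1997), Phillips (2014) and Hwang and Sun (2018), and our endogeneity correction follows the last two. Weighting frequency bands by estimated error spectra goes back to Hannan (1963). Jansson and Haldrup (2002) and Müller and Watson (2013) study observed series whose equilibrium error has a small integrated part, on a scale corresponding to $N\asymp T^2$. Fourth-root rates are familiar from volatility estimation under noise (Gloter and Jacod, 2001; Bibinger et al., 2014). Extracting factors with predetermined weights follows Fan and Liao (2022).

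Section 2 sets out the model and the method. Section 3 gives the large-sample theory, Section 4 establishes optimality, and Section 5 concludes. Appendix A proves the main results, using the lemmas in Appendix B. We write ${\sf sp}(A)$ for the column space of $A$, $\Pi_A$ for the orthogonal projector onto it, and $\psi_{\min}$ for the smallest eigenvalue. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $a\ll b$ means $a/b\to0$. The geometric mean of positive definite matrices is $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$.

## 2 Model and methodology

In this section we define the parameter of interest and construct the estimator and tests.

### 2.1 Model formulation

We observe $p_1\times p_2$ matrices ${\bf X}_t={\bf R}{\bf F}_t{\bf C}'+{\bf E}_t$, where the factor matrix ${\bf F}_t$ has fixed and known size $r_1\times r_2$. After vectorization,
$$x_t=\Lambda f_t+e_t,\qquad \Lambda={\bf C}\otimes{\bf R},\qquad N:=\psi_{\min}(\Lambda'\Lambda). \tag{2.1}$$
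Put $p=p_1p_2$ and $r=r_1r_2$. The vector factor model is the case $p_2=r_2=1$. The factors may be weak and of different strengths.

The factors have cointegration rank $k$, so that $z_t=\beta'f_t$ is stationary for an $r\times k$ matrix $\beta$. Let $q=r-k$, and complete $\beta$ to an invertible matrix $(\beta,\gamma)$. The common trends are $\gamma'f_t$, with increments $\tau_t=\gamma'\Delta f_t$. The leading example is the matrix error-correction model used by Li, Yan and Yao (2025),
$$\Delta{\bf F}_t=\alpha_1\beta_1'{\bf F}_{t-1}\beta_2\alpha_2'+{\bf V}_t, \tag{2.2}$$
where $\beta_i$ is $r_i\times k_i$ and $\beta=\beta_2\otimes\beta_1$.

Factors are extracted with a $p\times r$ matrix $W$ having orthonormal columns:
$$y_t=W'x_t=H(f_t+w_t),\qquad H=W'\Lambda,\qquad w_t=H^{-1}W'e_t,\qquad t=-1,\ldots,T. \tag{2.3}$$
The weights $W$ may be fixed, as for group averages. They may also be PANIC or mPANIC loadings computed from an earlier *pilot* segment of the data.

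Since the factors are identified only up to rotation, we look for the combinations $b'y_t$ that carry no common trend. For an $r\times k$ matrix $b$, define the $k\times q$ matrix $D(b)$ by
$${\sf sp}(H'b)={\sf sp}\big(\beta-\gamma D(b)'\big). \tag{2.4}$$
Up to normalization, the common component of $b'y_t$ is $z_t-D(b)\gamma'f_t$. Thus $D(b)$ is the remaining exposure to the trends, and $b$ is correct exactly when $D(b)=0$.

More generally, any method produces $k$ combinations $a'x_t$ of the data, and we measure its error by $\|\Pi_{\Lambda'a}-\Pi_\beta\|$. For $a=Wb$ this is at most a constant times $\|D(b)\|$.

### 2.2 Low-frequency GLS estimation

For $1\le\ell\le T$, let $\omega_\ell=\pi\ell/(T+1)$ and $\lambda_\ell=2\sin(\omega_\ell/2)$. The sine and cosine transforms of a series $a_t$ are
$$s_\ell(a)=\sqrt{\tfrac2{T+1}}\sum_{t=1}^Ta_t\sin(t\omega_\ell),\qquad c_\ell(a)=\sqrt{\tfrac2{T+1}}\sum_{t=0}^Ta_t\cos\big((t+\tfrac12)\omega_\ell\big).$$
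Each system is orthonormal, and summation by parts gives
$$s_\ell(\Delta a)=-\lambda_\ell c_\ell(a). \tag{2.5}$$

Group the frequencies into blocks $I_j=\{2r(j-1)^3+1,\ldots,2rj^3\}$, of sizes $n_j\asymp j^2$. We use the first $J$ blocks, where $J$ is the largest integer with $m:=2rJ^3\le T^{2/3}$. Sums over $j$ and $\ell$ run over $j\le J$ and $\ell\le m$. Set $d_\ell=s_\ell(\Delta y)$ and $g_\ell=s_\ell(\Delta^2y)$.

*Step 1: eigenanalysis.* Define
$$\widehat\Sigma=T^{-1}\sum_{t=1}^T\Delta y_t\Delta y_t',\qquad \widehat M=m^{-1}\sum_\ell d_\ell d_\ell',\qquad \widehat N=\psi_{\min}(\widehat\Sigma).$$
Estimate $k$ by the number $\widehat k$ of eigenvalues of $\widehat\Sigma^{-1}\widehat M$ below $\min(m,\widehat N)^{-1/2}$. Let $\widetilde\beta$ contain the corresponding eigenvectors and $\widetilde\gamma$ the others.

*Step 2: endogeneity correction.* Let $\widehat\Gamma$ be the least squares coefficient in the regression of $\widetilde\beta'd_\ell$ on $\widetilde\gamma'g_\ell$. Put
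$$Y_\ell=\widetilde\beta'd_\ell-\widehat\Gamma\widetilde\gamma'g_\ell,\qquad \widehat\xi_\ell=\widetilde\gamma'd_\ell.$$

*Step 3: generalized least squares (GLS).* Regress $Y_\ell$ on $\widehat\xi_\ell$ within block $I_j$, and let $\widehat V_j$ be the average outer product of the residuals. Define
$$\widehat B=\arg\min_B\sum_j\sum_{\ell\in I_j}\big\|\widehat V_j^{-1/2}(Y_\ell-B\widehat\xi_\ell)\big\|^2,\qquad \widehat\beta=\widetilde\beta-\widetilde\gamma\widehat B'. \tag{2.6}$$

The final estimator $\check\beta$ is $\widehat\beta$ if $\widehat N\ge m$, and $\widetilde\beta$ otherwise.

### 2.3 Tests of cointegrating relations

To test $D(b)=0$, find $B_0$ with ${\sf sp}(b)={\sf sp}(\widetilde\beta-\widetilde\gamma B_0')$, and reject if there is none. With the restricted residuals $u_\ell^0=Y_\ell-B_0\widehat\xi_\ell$, put
$$\widehat V_j^0=\frac1{n_j}\sum_{\ell\in I_j}u_\ell^0u_\ell^{0\prime},\qquad S=\sum_j(\widehat V_j^0)^{-1}\sum_{\ell\in I_j}u_\ell^0\widehat\xi_\ell',\qquad \widehat\Omega=\frac1m\sum_\ell\widehat\xi_\ell\widehat\xi_\ell'.$$
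The score and Wald statistics are
$$\mathcal T(b)={\sf tr}\Big[\widehat\Omega^{-1}S'\Big(\sum_jn_j(\widehat V_j^0)^{-1}\Big)^{-1}S\Big],\qquad \mathcal W(b)=\sum_j\sum_{\ell\in I_j}\big\|\widehat V_j^{-1/2}(\widehat B-B_0)\widehat\xi_\ell\big\|^2 .$$

## 3 Large-sample theory

Limits are taken as $N,T\to\infty$, and $1\le k<r$ unless stated otherwise. The model may change with $T$, provided that $r$ and the constants $C_0$ and $\varrho$ below stay fixed. The rates are therefore uniform over models.

### 3.1 Regularity conditions

**Assumption 3.1.** *(i) $\|(\beta,\gamma)\|+\|(\beta,\gamma)^{-1}\|\le C_0$ and ${\sf Cov}(\Delta z_t,\tau_t)=0$.*

*(ii) $\nu_t:=(z_t',\tau_t')'=\sum_{i\ge0}A_iv_{t-i}$, where the $v_t$ are i.i.d. $r$-vectors with mean zero, identity covariance and ${\sf E}\|v_t\|^4\le C_0$. Moreover $\sum_i(1+i)\|A_i\|\le C_0$, and $\bar A=\sum_iA_i$ satisfies $\|\bar A^{-1}\|\le C_0$.*

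Write
$$\bar A\bar A'=\begin{pmatrix}\Omega_{zz}&\Omega_{z\tau}\\ \Omega_{\tau z}&\Omega\end{pmatrix},\qquad \Gamma=\Omega_{z\tau}\Omega^{-1},\qquad \Psi=\Omega_{zz}-\Gamma\Omega\Gamma'.$$
Let $\mathcal N$ be the $\sigma$-field generated by $W$, all the $\Delta e_t$, and $\{v_t:t\le-2\}$.

**Assumption 3.2.** *(i) $\{v_t:t\ge-1\}$ is independent of $\mathcal N$.*

*(ii) ${\sf E}\|\sum_{t=0}^Ta_tW'\Delta e_t\|^2\le C_0\sum_ta_t^2$ for all real numbers $a_t$.*

*(iii) $\|H^{-1}\|^2\le C_0/N$ with probability tending to one.*

Expectations involving $w_t$ are always restricted to the event in (iii).

**Remark 3.1.** (i) The zero covariance in Assumption 3.1(i) is a normalization, obtained by adding combinations of the columns of $\beta$ to $\gamma$. Part (ii) holds for (2.2) under the usual I(1) condition when the shocks are i.i.d. with nonsingular covariance and four moments (Johansen, 1995). No parametric dynamics are required.

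(ii) Assumption 3.2 restricts the idiosyncratic components only through independence and one second-moment bound. It permits any number of unit or near-unit roots, heteroskedasticity and cross-sectional correlation. The weights need not be consistent for the loading space.

The next condition covers estimated weights.

**Assumption 3.3.** *(i) $\Delta e_t=\sum_{i\ge0}\Phi_i\varepsilon_{t-i}$, with $\|\Phi_i\|\le C_0\varrho^i$ and $\varrho<1$. The entries of the $p$-vectors $\varepsilon_t$ are independent of each other, over time, and of $\{v_t\}$. They have mean zero, unit variance and fourth moments at most $C_0$.*

*(ii) $W$ is nonrandom, or is computed from $T_0$ consecutive increments of the data ending at time $-t_0$, where $t_0\gg\log(pT)$.*

Put $\bar\Phi=\sum_i\Phi_i$ and $\Omega_e=\bar\Phi\bar\Phi'$. The nonzero rows of $\bar\Phi$ mark the I(1) components, and their number is unrestricted.

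**Proposition 3.1.** *Under Assumptions 3.1 and 3.3, Assumption 3.2(i)(ii) holds after enlarging $C_0$. If $T_0\to\infty$, then Assumption 3.2(iii) holds and $\|\Pi_W-\Pi_\Lambda\|=o_P(1)$ in each of the following cases.*

*(a) (mPANIC) $W=\overline{\bf C}\otimes\overline{\bf R}$, where $\overline{\bf R}$ and $\overline{\bf C}$ contain the $r_1$ and $r_2$ leading eigenvectors of the pilot sums $\sum_t\Delta{\bf X}_t\Delta{\bf X}_t'$ and $\sum_t\Delta{\bf X}_t'\Delta{\bf X}_t$, and*
$$\psi_{\min}({\bf R}'{\bf R})\|{\bf C}\|^2\gg p_2+p_1\sqrt{p_2/T_0},\qquad \psi_{\min}({\bf C}'{\bf C})\|{\bf R}\|^2\gg p_1+p_2\sqrt{p_1/T_0}.$$

*(b) (PANIC) $W$ contains the $r$ leading eigenvectors of the pilot sum $\sum_t\Delta x_t\Delta x_t'$, and $N\gg1+p/T_0$.*

For strong factors, (b) holds whenever $p,T_0\to\infty$. If $\log p\ll T$, the pilot and the gap then need only a vanishing fraction of the sample.

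### 3.2 Convergence rates

**Theorem 3.1.** *Suppose that Assumptions 3.1 and 3.2 hold.*

*(i) ${\sf P}(\widehat k=k)\to1$, also when $k=0$ or $k=r$. For $1\le k<r$, $\|D(\widetilde\beta)\|=O_P(T^{-2/3}+N^{-1})$.*

*(ii) Let $T^{2/3}=O(N)$. Let $\sigma=O(N^{-1/2})$ be any nonnegative sequence such that ${\sf E}\|s_\ell(\beta'\Delta w)\|^2=O(\sigma^2+\lambda_\ell^2)$ uniformly in $\ell\le m$. Then*
$$\|D(\widehat\beta)\|=O_P\big(T^{-1}+(\sigma/T)^{1/2}\big).$$
*The choice $\sigma=N^{-1/2}$ is always permitted.*

*(iii) With no restriction on the relative size of $N$ and $T$, $\|D(\check\beta)\|=O_P(\delta_{N,T})$.*

**Remark 3.2.** (i) Part (ii) shows that the estimator adapts to the amount of idiosyncratic nonstationarity. Under Assumption 3.3 with nonrandom $W$, the Beveridge–Nelson decomposition and (2.5) allow $\sigma=\|\beta'H^{-1}W'\bar\Phi\|$. If all idiosyncratic components are stationary, then $\sigma=0$ and the classical rate $T^{-1}$ is recovered.

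(ii) In model (2.2) with mPANIC weights, the row and column relations can be recovered separately. Let ${\bf Y}_t=\overline{\bf R}'{\bf X}_t\overline{\bf C}$. Standardize it on the left by $(\sum_t\Delta{\bf Y}_t\Delta{\bf Y}_t')^{-1/2}$ and on the right by $(\sum_t\Delta{\bf Y}_t'\Delta{\bf Y}_t)^{-1/2}$. By (B.1) below, the resulting rotation of the factors is a Kronecker product with condition number $O_P(1)$. In these coordinates the true projector has the form $\Pi_2\otimes\Pi_1$, with partial traces $k_2\Pi_1$ and $k_1\Pi_2$. Take the partial traces of the estimated projector and keep the eigenvalues above $1/2$. This recovers $k_1$ and $k_2$ consistently, and both spaces at rate $\delta_{N,T}$.

### 3.3 Inference

**Theorem 3.2.** *Suppose that Assumptions 3.1 and 3.2 hold and $N\gg T^{2/3}$. Let $b$ be nonrandom or $\mathcal N$-measurable.*

*(i) If $D(b)=0$, then $\mathcal T(b)\xrightarrow{d}\chi^2_{kq}$.*

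*(ii) If $\|D(b)\|=O_P(1)$ and $\|D(b)\|/\delta_{N,T}\xrightarrow{P}\infty$, then $\mathcal T(b)\xrightarrow{P}\infty$.*

**Remark 3.3.** Inverting $\mathcal T$ gives confidence sets with exact asymptotic coverage for every pattern of idiosyncratic persistence. This includes $N\asymp T^2$, where a few frequencies carry most of the information and their weights stay random in the limit. The reason is that the restricted weights are asymptotically independent of the trend transforms, which are asymptotically Gaussian. We can therefore condition on the residuals and need no model for them.

**Theorem 3.3.** *Suppose that Assumptions 3.1–3.3 hold with $\Omega$ and $\Psi$ fixed, that $T^{2/3}\ll N\ll T^2$, and that*
$$N\beta'H^{-1}W'\Omega_eW(H^{-1})'\beta\xrightarrow{P}\Sigma \tag{3.1}$$
*for a nonrandom positive definite $\Sigma$. Then*
$$T^{1/2}N^{1/4}\,{\sf vec}\,D(\widehat\beta)\xrightarrow{d}{\sf N}\big(0,\;2\,\Omega^{-1}\otimes(\Psi\#\Sigma)\big).$$
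*Moreover, $\mathcal W(b)\xrightarrow{d}\chi^2_{kq}$ if $D(b)=0$.*

**Remark 3.4.** The limit is normal, whereas for observed factors it is mixed normal. The information is now spread over about $T/N^{1/2}\to\infty$ frequencies, so it obeys a law of large numbers.

## 4 Optimality

We now show that neither the rate nor the variance can be improved, and that the standard method does not attain them.

### 4.1 Minimax lower bound

**Theorem 4.1.** *Let $1\le k_1<r_1$ and $1\le k_2\le r_2$. Take any $T\ge2$, any $N\ge1$ and any known loadings with $\Lambda'\Lambda=NI_r$. There are two Gaussian models (2.1)–(2.2) with these loadings, satisfying Assumptions 3.1 and 3.3(i), such that every estimator $\widehat a$ based on ${\bf X}_1,\ldots,{\bf X}_T$ obeys*
$${\sf P}\big(\|\Pi_{\Lambda'\widehat a}-\Pi_\beta\|\ge c\,\delta_{N,T}\big)\ge1/4$$
*under one of them. The constants $c>0$, $C_0$ and $\varrho$ depend only on $r$.*

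**Remark 4.1.** Together with Proposition 3.1 and Theorem 3.1, this identifies $\delta_{N,T}$ as the minimax rate. It holds for known loadings, and for unknown loadings whenever the pilot conditions can be met. The term $N^{-1}$ comes from two models with identical distributions. For $N\ll T^{2/3}$, no valid confidence set can therefore shrink at the rate $T^{-1/2}N^{-1/4}$.

### 4.2 Efficiency bound

Let Assumptions 3.1 and 3.3(i) hold with Gaussian innovations and a fixed factor process. Suppose that the spectral densities of $\nu_t$ and $\Delta e_t$ have eigenvalues bounded away from zero, and that $\|\Lambda\|^2=O(N)$. Take $W$ with ${\sf sp}(W)={\sf sp}(\Omega_e^{-1}\Lambda)$. The limit in (3.1), assumed to exist, becomes
$$\Sigma_*=\lim N\beta'(\Lambda'\Omega_e^{-1}\Lambda)^{-1}\beta .$$
Put $\mathcal V=2\Omega^{-1}\otimes(\Psi\#\Sigma_*)$ and $a_T=T^{1/2}N^{1/4}$.

Define $\bar\beta$ by $\beta'\bar\beta=I_k$ and $\gamma'\bar\beta=0$. For a $k\times q$ matrix $D$, let ${\sf P}_D$ be the law of the increments of
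$$\Lambda(I+\bar\beta D\gamma')f_t+(e_t+\Lambda\bar\beta D\gamma'w_t),\qquad t=-1,\ldots,T.$$
This is model (2.1) with the same loadings and cointegration space ${\sf sp}(\beta-\gamma D')$. The error filter is perturbed by $O(\|D\|)$.

**Theorem 4.2.** *In this setting, let $\widehat D$ be any estimator based on the increments of the entire panel, with everything except $D$ known. For every vector $\kappa\ne0$ and every $x>0$,*
$$\lim_{M\to\infty}\limsup_{T\to\infty}\inf_{\|D\|\le M/a_T}{\sf P}_D\Big(a_T|\kappa'{\sf vec}(\widehat D-D)|\le x\sqrt{\kappa'\mathcal V\kappa}\Big)\le{\sf P}\big(|{\sf N}(0,1)|\le x\big).$$
*If $T^{2/3}\ll N\ll T^2$, equality holds for $\widehat D=D(\widehat\beta)$.*

**Remark 4.2.** The matrix in (3.1) depends on $W$ only through $\Pi_W$, and does so continuously. Hence the estimated weights of Proposition 3.1 give the variance $\mathcal V$ when $\Omega_e$ is proportional to the identity. For general $\Omega_e$, the same holds if they are premultiplied by a pilot estimate of $\Omega_e^{-1}$ that is consistent in operator norm.

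### 4.3 Failure of Johansen's method

Let $r=2$ and $\Lambda'\Lambda=NI_2$, and use the true loadings $W=N^{-1/2}\Lambda$. Let the first factor be standard Gaussian white noise. Let the second factor and all idiosyncratic components be standard Gaussian random walks started at zero. All these processes are independent, and $\beta=(1,0)'$. Apply Johansen's method to $y_t$ with rank one, no lagged differences and no deterministic terms. Write its estimate as $(1,-\widehat b)'$.

**Proposition 4.1.** *If $1\ll N\ll T^2$, then*
$$N^{1/2}\widehat b\xrightarrow{d}\int_0^1\mathbb B_1\mathbb B_2\Big/\int_0^1\mathbb B_2^2$$
*for independent standard Brownian motions $\mathbb B_1,\mathbb B_2$. The likelihood ratio statistic for the true hypothesis $\beta=(1,0)'$ tends to infinity in probability.*

The limit is that of a spurious regression. The error $N^{-1/2}$ is of larger order than $\delta_{N,T}$ throughout this range.

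## 5 Conclusion

Cointegrating relations among latent factors can be estimated and tested even when every idiosyncratic component has a unit root. We have found the minimax rate for all relative sizes of $N$ and $T$, a chi-squared test that is valid under arbitrary idiosyncratic persistence when $N\gg T^{2/3}$, and the exact efficiency bound in the intermediate regime. The theory does not cover deterministic trends, dynamically singular factors, or weights estimated from the same observations as the cointegrating relations. Finite-sample performance has not been examined.

## Appendix A: Proofs of the main results

Throughout, $C$ and $c$ are positive constants that may vary between occurrences.

Apart from $\widehat N$, the procedures are equivariant under invertible linear transformations of $y_t$. They also do not depend on the bases chosen for ${\sf sp}(\widetilde\beta)$ and ${\sf sp}(\widetilde\gamma)$. In analysing them we therefore take $y_t=f_t+w_t$ and $(\beta,\gamma)=I_r$. Once $\widehat k$ is shown to be consistent, we work on the event $\widehat k=k$.

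Let $\nu_t^\circ=\sum_{i=0}^{t+1}A_iv_{t-i}$, and define $z^\circ$, $\tau^\circ$ and $\Delta f^\circ$ accordingly. These processes are independent of $\mathcal N$. The remainders $\nu_t-\nu^\circ_t$ are $\mathcal N$-measurable, and their $L^2$ norms have a bounded sum over $t\ge-1$. Put
$$\xi_\ell=s_\ell(\tau^\circ),\qquad Z_\ell=-c_\ell(z^\circ-\Gamma\tau^\circ),\qquad \eta_\ell=s_\ell(\beta'\Delta w).$$
By (2.5) and Assumption 3.2,
$$\beta'd_\ell=-\lambda_\ell c_\ell(z^\circ)+\eta_\ell+\lambda_\ell a_\ell,\qquad \gamma'd_\ell=\xi_\ell+a_\ell,\qquad g_\ell=-\lambda_\ell\big[c_\ell(\Delta f^\circ)+a_\ell\big]. \tag{A.1}$$
Here ${\sf E}\|\eta_\ell\|^2\le C/N$, and each $a_\ell$ denotes a possibly different $\mathcal N$-measurable vector with ${\sf E}\|a_\ell\|^2\le C(N^{-1}+T^{-1})$.

Let $\bar\lambda_j^2$ be the average of $\lambda_\ell^2$ over $I_j$. The choice of blocks gives
$$\lambda_m^2\asymp m^{-1},\qquad \sum_\ell\lambda_\ell^2\asymp1,\qquad J/m\to0,\qquad \sum_{j>L}n_j^{-1}\le C/L,\qquad \max_{\ell\in I_j}\lambda_\ell\le C\bar\lambda_j .$$

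By Lemma B.3 we may normalize so that $\widetilde\gamma=\gamma+\beta\vartheta$ and $\widetilde\beta=\beta+\widetilde\gamma B'$, with $\vartheta$ and $B$ both $o_P(1)$. Then
$$Y_\ell=B\widehat\xi_\ell+\widehat u_\ell,\qquad \widehat u_\ell=\beta'd_\ell-\widehat\Gamma\widetilde\gamma'g_\ell .$$
For a $k\times q$ matrix $U$, direct calculation gives
$$D(\beta-\widetilde\gamma U')=U(I-\vartheta'U)^{-1}. \tag{A.2}$$

The ideal version of $\widehat u_\ell$ is $u_\ell=\lambda_\ell Z_\ell+\eta_\ell$. Define the $\mathcal N$-measurable matrices
$$V_j=\bar\lambda_j^2\Psi+\frac1{n_j}\sum_{\ell\in I_j}\eta_\ell\eta_\ell',\qquad \mathcal J=\sum_jn_jV_j^{-1},\qquad P_j=n_j^{1/2}\mathcal J^{-1/2}V_j^{-1/2}.$$
Note that $\sum_jP_jP_j'=I_k$ and $\bar\lambda_j\|V_j^{-1/2}\|\le C$. Let
$$\mathcal M_j=\frac1{n_j}\sum_{\ell\in I_j}\begin{pmatrix}V_j^{-1/2}\widehat u_\ell\\ \widehat\xi_\ell\end{pmatrix}\begin{pmatrix}V_j^{-1/2}\widehat u_\ell\\ \widehat\xi_\ell\end{pmatrix}'=\begin{pmatrix}K_j&n_j^{-1/2}S_j\\ n_j^{-1/2}S_j'&M_j\end{pmatrix}.$$
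Define $\mathcal M_j^\circ$, $K_j^\circ$ and $S_j^\circ$ in the same way from $(u_\ell,\xi_\ell)$, and put $\mu_j={\sf E}[S_j^\circ\mid\mathcal N]$.

We write $o_L(1)$ for a quantity that tends to zero in probability when first $T\to\infty$, in the sense of $\limsup$, and then $L\to\infty$. Positive definite random matrices $\widetilde K_j$ are called *regular* if
$$\max_j\big(\|\widetilde K_j\|+\|\widetilde K_j^{-1}\|\big)=O_P(1)\quad\text{and}\quad\sum_{j>L}\|\widetilde K_j-I\|^2=o_L(1).$$

**Proof of Proposition 3.1.** Assumption 3.2(i) is immediate. Split $\Delta e_t$ into the part driven by $\{\varepsilon_s:s>-t_0\}$ and a remainder. The first part is independent of $W$ and satisfies Assumption 3.2(ii) with constant $r(\sum_i\|\Phi_i\|)^2$. The $L^2$ norms of the remainders sum over $t\ge0$ to at most $Cp^{1/2}\varrho^{t_0}=o(T^{-1})$. This proves Assumption 3.2(ii).

We use the following form of Wedin's (1972) theorem. If a matrix with smallest nonzero singular value $s$ is perturbed by $E$, the projector onto the corresponding leading left singular space moves by at most $2\|E\|/s$. With probability tending to one, the pilot second-moment matrix of $\Delta f_t$ is at least $cI$; see the argument for (B.1).

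In case (a), place the matrices ${\bf R}\Delta{\bf F}_t{\bf C}'$ side by side. The result has rank $r_1$ and $s^2\ge cT_0\psi_{\min}({\bf R}'{\bf R})\|{\bf C}\|^2$. The mean of $\sum_t\Delta{\bf E}_t\Delta{\bf E}_t'$ has norm at most $CT_0p_2$. Each entry of this sum is a quadratic form in independent variables, whose matrix has squared Frobenius norm at most $CT_0p_2$. Its variance is thus at most $CT_0p_2$. Hence the squared norm of the perturbation is $O_P(T_0p_2+p_1\sqrt{T_0p_2})$, and $\overline{\bf R}$ is consistent for ${\sf sp}({\bf R})$. The columns are treated symmetrically.

In case (b), $s^2\ge cT_0N$. A $p\times T_0$ matrix with independent centred entries and bounded fourth moments has expected norm at most $C(\sqrt p+\sqrt{T_0})$ (Latała, 2005). Summing over the lags $i$ gives the same bound for the matrix with columns $\Delta e_t$.

In both cases $\|\Pi_W-\Pi_\Lambda\|=o_P(1)$, so the smallest singular value of $H$ is $(1+o_P(1))N^{1/2}$. ∎

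**Proof of Theorem 3.1.** (i) In the original coordinates, $N/C_0\le\psi_{\min}(HH')\le N$ with probability tending to one. Thus (B.1) shows that $\widehat N$ has exact order $N$. Put $\epsilon=m^{-1}+N^{-1}$. The threshold in Step 1 has exact order $\epsilon^{1/2}$. By Lemma B.3, $k$ eigenvalues are $O_P(\epsilon)$ and the others are bounded away from zero, so $\widehat k$ is consistent. The same lemma gives $B=O_P(\epsilon)$, and (A.2) gives the rate.

(ii) Let $n=2rL^3\le m$. By the Cauchy–Schwarz inequality,
$$\|\mathcal J^{-1}\|\le\Big(\sum_{j\le L}\frac{n_j}{\|V_j\|}\Big)^{-1}\le\frac1{n^2}\sum_{j\le L}n_j\|V_j\|=O_P\Big(\frac n{T^2}+\frac{\sigma^2}n\Big). \tag{A.3}$$
Since $T\sigma=O(m)$, we can choose $n\asymp1+T\sigma$. This yields
$$\|\mathcal J^{-1}\|=O_P(T^{-2}+\sigma/T). \tag{A.4}$$

Put $\widehat K_j=V_j^{-1/2}\widehat V_jV_j^{-1/2}$. This is the Schur complement of $M_j$ in $\mathcal M_j$, so its inverse is the upper-left block of $\mathcal M_j^{-1}$. By Lemma B.4, the $\widehat K_j$ are regular. With $h=\mathcal J^{1/2}(\widehat B-B)$, the normal equations for (2.6) are
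$$\sum_jP_j\widehat K_j^{-1}P_j'\,h\,M_j=\sum_jP_j\widehat K_j^{-1}S_j. \tag{A.5}$$
The left side acts on ${\sf vec}(h)$ through $\mathcal A=\sum_jM_j\otimes P_j\widehat K_j^{-1}P_j'$. Lemma B.4(ii) and $\sum_jP_jP_j'=I$ give $\|\mathcal A^{-1}\|=O_P(1)$. The right side is $O_P(1)$ by Lemma B.5. Hence $h=O_P(1)$, and the claim follows from (A.2) and (A.4).

(iii) It suffices to consider subsequences on which $N/m$ converges in $[0,\infty]$. If the limit is $0$, we select $\widetilde\beta$ with probability tending to one, and its error is $O_P(N^{-1})$. If it is $\infty$, we select $\widehat\beta$, and (ii) applies. Otherwise both errors are $O_P(T^{-2/3})$, and $\delta_{N,T}\asymp T^{-2/3}$. ∎

**Proof of Theorem 3.2.** (i) Here $B_0=B$, so
$$\mathcal T(b)={\sf tr}(\widehat\Omega^{-1}\mathcal S'\mathcal D^{-1}\mathcal S),\qquad \mathcal S=\sum_jP_jK_j^{-1}S_j,\qquad \mathcal D=\sum_jP_jK_j^{-1}P_j'.$$
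By Lemmas B.3–B.5, $\widehat\Omega=\Omega+o_P(1)$, $\mathcal S=O_P(1)$ and $\mathcal D^{-1}=O_P(1)$. Lemma B.4(iii), (A.4) and $N\gg m$ give
$$\sum_j\|P_j\mu_j\|\le Cm\|\mathcal J^{-1/2}\|=O_P\big(T^{-1/3}+(m/N)^{1/4}\big)=o_P(1),\qquad \sum_j\|S_j-S_j^\circ\|^2=o_P(1). \tag{A.6}$$
Lemmas B.4 and B.5 therefore show that $\mathcal S=\mathcal S_L+o_L(1)$ and $\mathcal D=\mathcal D_L+o_L(1)$, where
$$\mathcal S_L=\sum_{j\le L}P_j(K_j^\circ)^{-1}S_j^\circ+\sum_{j>L}P_j(S_j^\circ-\mu_j),\qquad \mathcal D_L=\sum_{j\le L}P_j(K_j^\circ)^{-1}P_j'+\sum_{j>L}P_jP_j'.$$
Thus $\mathcal T(b)=\mathcal T_L+o_L(1)$, with $\mathcal T_L={\sf tr}(\Omega^{-1}\mathcal S_L'\mathcal D_L^{-1}\mathcal S_L)$.

Now keep the $\eta_\ell$, and replace $(Z_\ell,\xi_\ell)$ by i.i.d. ${\sf N}(0,{\sf diag}(\Psi,\Omega))$ vectors independent of $\mathcal N$. Mark the resulting ideal quantities by a superscript $G$. Given $\mathcal N$ and all the $Z_\ell^G$, the vectors ${\sf vec}(S_j^G)$ are independent ${\sf N}(0,\Omega\otimes K_j^G)$. Hence ${\sf vec}(\mathcal S^G)$ is conditionally ${\sf N}(0,\Omega\otimes\mathcal D^G)$, and the statistic $\mathcal T^G$, formed with $\Omega$, is exactly $\chi^2_{kq}$. The preceding truncation also gives $\mathcal T^G=\mathcal T_L^G+o_L(1)$.

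It remains to compare $\mathcal T_L$ and $\mathcal T_L^G$ for fixed $L$. Condition on $\mathcal N$, and take any sequence of values of the array $(\eta_\ell)$. The statistic $\mathcal T_L$ depends on the finitely many $(Z_\ell,\xi_\ell)$ in the first $L$ blocks and on $\sum_{j>L}P_j(S_j^\circ-\mu_j)$. These variables are of the form covered by Lemma B.2.

Pass to a subsequence on which their joint law converges. We may also assume that $\Omega$, $\Psi$ and the bounded coefficients $P_j$, $\lambda_\ell V_j^{-1/2}$, $V_j^{-1/2}\eta_\ell$ of the first $L$ blocks converge. By Lemma B.2, the Gaussian versions have the same limit. The limiting $K_j^\circ$ are almost surely invertible, as shown in the proof of Lemma B.4(ii). By continuous mapping, $\mathcal T_L$ and $\mathcal T_L^G$ have the same limit law.

Since the sequence was arbitrary, the bounded-Lipschitz distance between their conditional laws tends to zero uniformly in $(\eta_\ell)$. Integrating and letting $L\to\infty$ proves (i).

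(ii) Write $D=D(b)$. By (A.2) and Lemma B.3, $B_0-B=DE$, where $E=(I+\vartheta'D)^{-1}=I+O_P(m^{-1/2})$. Define $\mathcal J_*$ and $P_j^*$ as before, but with $V_j^*=V_j+D\Omega D'$ in place of $V_j$. Put
$$Q_j=(V_j^*)^{-1/2}V_j^{1/2},\qquad R_j=(V_j^*)^{-1/2}D,$$
so that $Q_jQ_j'+R_j\Omega R_j'=I$. Then
$$K_j^*:=(V_j^*)^{-1/2}\widehat V_j^0(V_j^*)^{-1/2}=(Q_j,-R_jE)\,\mathcal M_j\,(Q_j,-R_jE)'.$$
These matrices are regular, by Lemma B.4 and $J\|E-I\|^2=o_P(1)$. With $h_*=\mathcal J_*^{1/2}D$,
$$\mathcal J_*^{-1/2}S=\sum_jP_j^*(K_j^*)^{-1}Q_jS_j-\sum_jP_j^*(K_j^*)^{-1}P_j^{*\prime}\,h_*E\,M_j .$$
The first sum is $O_P(1)$ by Lemma B.5. The second applies to $h_*E$ an operator whose inverse is $O_P(1)$, as in (A.5). Also $\sum_jP_j^*(K_j^*)^{-1}P_j^{*\prime}=O_P(1)$. It is therefore enough to show that $\|h_*\|\to\infty$ in probability.

Apply (A.3) to $V_j^*$ with $n\asymp a(1+T/N^{1/2})$, where $a\ge1$ is fixed. This is eventually below $m$. We obtain
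$$\|h_*\|^{-2}\le\|\mathcal J_*^{-1}\|/\|D\|^2\le O_P(a\delta_{N,T}^2)/\|D\|^2+C/a=o_P(1)+C/a .$$
Let $a\to\infty$. ∎

**Proof of Theorem 3.3.** Put $\Sigma_j=Nn_j^{-1}\sum_{\ell\in I_j}\eta_\ell\eta_\ell'$, and condition on the pilot. Up to the negligible remainder in the proof of Proposition 3.1, $N^{1/2}\beta'\Delta w_t$ is a linear process in independent variables. Its coefficients decay geometrically, and its long-run covariance is $\Sigma+o_P(1)$.

The proof of Lemma B.1 applies to this process. It shows that $\Sigma_j$ differs from the long-run covariance by $O(n_j^{-1/2})$ in conditional $L^2$. Hence $\max_{j>L}\|\Sigma_j-\Sigma\|=o_L(1)$. For fixed $j$, the decomposition in the proof of Lemma B.2 and Lyapunov's theorem show that the $N^{1/2}\eta_\ell$, $\ell\in I_j$, converge to independent ${\sf N}(0,\Sigma)$ vectors. Thus $\|V_j^{-1}\|=O_P(N)$ for fixed $j$.

Now
$$\frac{\mathcal J}{TN^{1/2}}=\frac{N^{1/2}}T\sum_jn_j\big(N\bar\lambda_j^2\Psi+\Sigma_j\big)^{-1}.$$
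Each fixed block contributes $O_P(N^{1/2}/T)=o_P(1)$. For $\ell\in I_j$ we have $\bar\lambda_j/\omega_\ell=1+O(1/j)+o(1)$. Up to relative error $o_L(1)$, the blocks $j>L$ therefore form a Riemann sum for the monotone function $(x^2\Psi+\Sigma)^{-1}$ at the points $N^{1/2}\omega_\ell$. The mesh tends to zero, and $N^{1/2}\omega_m\to\infty$. Consequently
$$\frac{\mathcal J}{TN^{1/2}}\xrightarrow{P}\frac1\pi\int_0^\infty(x^2\Psi+\Sigma)^{-1}dx=\frac12(\Psi\#\Sigma)^{-1}. \tag{A.7}$$
The integral is evaluated by diagonalizing $\Psi^{-1/2}\Sigma\Psi^{-1/2}$.

It follows that $P_j=o_P(1)$ for each fixed $j$. By Lemmas B.4 and B.5 and (A.6), we have $\mathcal A=\Omega\otimes I_k+o_P(1)$, and (A.5) becomes
$$h\Omega=\sum_jP_j(S_j^\circ-\mu_j)+o_P(1).$$
The Gaussian version of the sum, vectorized, is conditionally ${\sf N}(0,\Omega\otimes\sum_jP_jK_j^GP_j')$, and $\sum_jP_jK_j^GP_j'=I+o_P(1)$. Lemma B.2 gives ${\sf vec}(h)\xrightarrow{d}{\sf N}(0,\Omega^{-1}\otimes I_k)$. The first assertion follows from (A.2) and (A.7). The second follows because $\mathcal W(b)={\sf vec}(h)'\mathcal A\,{\sf vec}(h)$ when $D(b)=0$. ∎

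**Proof of Theorem 4.1.** Let $\Pi=\Pi_2\otimes\Pi_1$, where $\Pi_i$ is an orthogonal projector of rank $k_i$. Take standard Gaussian $v_t$, and set
$$f_t=\Pi v_t+(I-\Pi)\sum_{s=1}^tv_s .$$
Then $\Delta{\bf F}_t=-\Pi_1{\bf F}_{t-1}\Pi_2+{\bf V}_t$, Assumption 3.1 holds, and $\Pi_\beta=\Pi$. By rotating $\Pi_1$ in one plane, we obtain for any $\delta\in(0,1]$ a second such projector $\Pi^*$ with $\|\Pi-\Pi^*\|=\delta$.

The covariance matrix of $(f_1,\Delta f_2,\ldots,\Delta f_T)$ is $I+(G-I_T)\otimes\Pi$. Here $G$ is tridiagonal, with diagonal $(1,2,\ldots,2)$ and off-diagonal entries $-1$. Its eigenvalues are
$$\theta_\ell=4\sin^2\frac{(2\ell-1)\pi}{4T+2}\in[c\ell^2/T^2,\,4].$$

*The first two terms.* Let the idiosyncratic components be independent standard Gaussian random walks started at zero. Then the $N^{-1}\Lambda'x_t$ are sufficient. Differencing and diagonalizing $G$ turns them into independent Gaussian vectors with covariances
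$$(1+N^{-1})(I-\Pi)+(\theta_\ell+N^{-1})\Pi .$$
The Kullback–Leibler divergence between the two models is therefore
$$\frac{\|\Pi-\Pi^*\|_F^2}4\sum_{\ell=1}^T\frac{(1-\theta_\ell)^2}{(1+N^{-1})(\theta_\ell+N^{-1})}\le C\delta^2\min(T^2,TN^{1/2}).$$
For $\delta=c(T^{-1}+T^{-1/2}N^{-1/4})$ with $c$ small, this is at most $1/2$. By Pinsker's inequality, the total variation distance is at most $1/2$.

*The third term.* Take $\delta=1/(6N)$, and keep the first model. In the second, let $(e_1,\Delta e_2,\ldots,\Delta e_T)$ be Gaussian with covariance
$$I+(G-I_T)\otimes\Lambda(\Pi-\Pi^*)\Lambda'.$$
Its eigenvalues lie in $[1/2,3/2]$, and the data have the same law under both models. In an eigenbasis of $\Lambda(\Pi-\Pi^*)\Lambda'$, the coordinates of $\Delta e_t$ are independent stationary MA(1) processes with bounded coefficients. Thus Assumption 3.3(i) holds.

In either construction, the events that an estimated projector is within distance less than $\delta/2$ of $\Pi$ and of $\Pi^*$ are disjoint. Their probabilities under the respective models sum to at most $3/2$. Use the construction with the larger $\delta$. ∎

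**Proof of Theorem 4.2.** Choose factor coordinates with $(\beta,\gamma)=I_r$. Normalize spectral densities so that their value at zero is the long-run covariance. Let $\Lambda_\perp$ span the orthogonal complement of ${\sf sp}(\Lambda)$. The data are equivalent to
$$y^{(1)}_t=\beta'H^{-1}\Delta y_t,\qquad y^{(2)}_t=\gamma'H^{-1}\Delta y_t,\qquad y^{(3)}_t=\Lambda_\perp'\Delta x_t .$$
Passing from ${\sf P}_0$ to ${\sf P}_D$ adds $Dy_t^{(2)}$ to $y_t^{(1)}$ and changes nothing else.

Give the statistician $y^{(2)}_t$ and $y^{(3)}_t$ for all $t\in\mathbb Z$. Conditionally on these, the model is a Gaussian linear regression in $D$ with a known Toeplitz error covariance. Its symbol $V(\omega)$ is the conditional spectral density of $y^{(1)}$. Let $\mathcal I$ be the conditional information matrix for ${\sf vec}(D)$; its law does not depend on $D$.

*Bounding the symbol.* Let $s_e$ and $s_\nu$ be the spectral densities of $\Delta e_t$ and $\nu_t$. By block inversion, the spectral density of $\Delta w$ given $y^{(3)}$ is $N^{-1}Q(\omega)$, where $Q(\omega)=N(\Lambda's_e(\omega)^{-1}\Lambda)^{-1}$. This function is uniformly bounded and Lipschitz, and its upper-left block satisfies $Q_{11}(0)\to\Sigma_*\succ0$. For $a\in\mathbb C^k$ and $\tilde a=(1-e^{i\omega})a$,
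$$a^*V(\omega)a=\min_{a_2\in\mathbb C^q}\left\{\binom{\tilde a}{a_2}^*s_\nu(\omega)\binom{\tilde a}{a_2}+\frac1N\binom a{a_2}^*Q(\omega)\binom a{a_2}\right\}.$$

Write $\lambda=|1-e^{i\omega}|$, and let $\Psi(\omega)$ be the conditional spectral density of $z$ given $\tau$. The first term is at least $\lambda^2a^*\Psi(\omega)a+c\|a_2-a_0\|^2$, for some $a_0$ with $\|a_0\|\le C\lambda\|a\|$. The second is nonnegative and at least $N^{-1}(a^*Q_{11}a-C\|a\|\|a_2\|)$. Minimizing over $a_2$ gives
$$V(\omega)\succeq c\lambda^2I,\qquad V(\omega)\succeq\lambda^2\Psi(\omega)+N^{-1}\big[Q_{11}(\omega)-C(\lambda+N^{-1})I\big].$$
Thus, for any $\epsilon>0$ and large $N$, we have $V(\omega)\succeq(1-\epsilon)(\omega^2\Psi+\Sigma_*/N)$ on a fixed neighbourhood of zero. Outside it, $V(\omega)^{-1}$ is bounded.

*Bounding the information.* The inverse of a compression of a positive operator is at most the compression of its inverse. So the inverse error covariance is at most the Toeplitz matrix with symbol $V^{-1}$. The expected periodogram of $y^{(2)}$ is $\Omega+O(|\omega|+N^{-1}+T^{-1})$. After shrinking the neighbourhood if necessary,
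$${\sf vec}(D)'{\sf E}[\mathcal I]{\sf vec}(D)\le(1+C\epsilon)\frac T{2\pi}\int_{\mathbb R}{\sf tr}\big[D'(\omega^2\Psi+\Sigma_*/N)^{-1}D\Omega\big]d\omega+C_\epsilon T\|D\|^2 .$$
The integral identity in (A.7) now gives $a_T^{-2}{\sf E}[\mathcal I]\preceq(1+o(1))\mathcal V^{-1}$.

*The Bayes argument.* Give $a_T{\sf vec}(D)$ the prior ${\sf N}(0,s^2I)$. The posterior is Gaussian with precision $A=a_T^{-2}\mathcal I+s^{-2}I$. The posterior probability of the event in the theorem is at most
$$F\Big(x\sqrt{\kappa'\mathcal V\kappa/\kappa'A^{-1}\kappa}\Big),\qquad F(u)={\sf P}(|{\sf N}(0,1)|\le u).$$
This is increasing and concave in $A$, since $1/\kappa'A^{-1}\kappa=\min_{\kappa'u=1}u'Au$ and $u\mapsto F(\sqrt u)$ is increasing and concave. By Jensen's inequality, the limiting prior average is at most the value at $A=\mathcal V^{-1}+s^{-2}I$. The infimum over the ball, times the prior mass of the ball, is at most this average. Letting $M\to\infty$ and then $s\to\infty$ proves the bound.

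Finally, by equivariance, the law of $D(\widehat\beta)-D$ under ${\sf P}_D$ does not depend on $D$ when $k$ is given. Theorem 3.3 gives equality. ∎

**Proof of Proposition 4.1.** Put $\epsilon=N^{-1/2}$, so that $\epsilon\to0$ and $\epsilon T\to\infty$. Rescale so that $y_t=f_t+w_t$. Let $S_{00}$, $S_{01}$ and $G$ be the averages of $\Delta y_t\Delta y_t'$, $\Delta y_ty_{t-1}'$ and $y_{t-1}y_{t-1}'$. Put $A=S_{01}'S_{00}^{-1}S_{01}$. Johansen's estimator maximizes $\rho(b)=b'Ab/b'Gb$; call the maximum $\widehat\rho$.

The standard limits for sample moments of random walks give $A=O_P(1)$ and $A_{11}\xrightarrow{P}1/2$. They also show that $G_{11}$ and $G_{22}$ have exact orders $1+\epsilon^2T$ and $T$ in probability, and that $b_0=G_{12}/G_{22}$ satisfies
$$b_0/\epsilon\xrightarrow{d}\int_0^1\mathbb B_1\mathbb B_2\Big/\int_0^1\mathbb B_2^2 .$$
Since $\widehat\rho\ge A_{11}/G_{11}$, we have $(\widehat\rho G_{22})^{-1}=O_P(T^{-1}+\epsilon^2)=o_P(\epsilon)$. The second row of $\widehat\rho Gb=Ab$ then gives $\widehat b=b_0+o_P(\epsilon)$, proving the first claim.

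Let $\theta=b_0^2G_{22}/G_{11}$. It has exact order $\epsilon^2T/(1+\epsilon^2T)\gg\epsilon$. Evaluating $\rho$ at $(1,-b_0)'$ gives
$$\widehat\rho-\rho(\beta)\ge\frac{A_{11}+O_P(\epsilon)}{G_{11}(1-\theta)}-\frac{A_{11}}{G_{11}}\ge\frac{\theta}{4G_{11}}$$
with probability tending to one. The likelihood ratio statistic is $T\log[(1-\rho(\beta))/(1-\widehat\rho)]\ge T(\widehat\rho-\rho(\beta))$. Finally, $T\theta/G_{11}$ has exact order $[\epsilon T/(1+\epsilon^2T)]^2\to\infty$. ∎

## Appendix B: Technical lemmas

Assumptions 3.1 and 3.2 and the conventions of Appendix A are in force.

**Lemma B.1.** *Let $a_t$ and $b_t$ be scalar processes of the form $\sum_{i=0}^{t+1}\phi_i'v_{t-i}$ with $\sum_i(1+i)\|\phi_i\|\le C$. Let $\varpi$ be the long-run covariance of their untruncated versions. Let $U_\ell$ be the sine or the cosine transforms of $a$, and $\widetilde U_\ell$ those of $b$.*

*(i) For real numbers $\kappa_\ell$, ${\sf Var}(\sum_\ell\kappa_\ell U_\ell)+{\sf Var}(\sum_\ell\kappa_\ell U_\ell\widetilde U_\ell)\le C\sum_\ell\kappa_\ell^2$.*

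*(ii) ${\sf E}[U_\ell\widetilde U_\ell]$ is $\varpi+O(\lambda_\ell)$ if the transforms are of the same type, and $O(\lambda_\ell)$ otherwise.*

**Proof.** (i) The linear maps from $(v_t)$ to $(U_\ell)$ and $(\widetilde U_\ell)$ have bounded operator norm. A quadratic form in independent centred variables, or fixed-dimensional vectors, with bounded fourth moments has variance at most $C$ times the squared Frobenius norm of its matrix. These two facts prove (i).

(ii) Removing the truncation adds independent terms of $L^2$ norm $O(T^{-1/2})$. This changes the covariance by $O(T^{-1})=O(\lambda_\ell)$. For the stationary processes, expand in the cross-covariances $\varpi(h)$, which satisfy $\sum_h(1+|h|)|\varpi(h)|\le C$.

Use the product-to-sum formulas and $\sum_{t=0}^Te^{2it\omega_\ell}=0$. Up to $O((1+|h|)/T)$, the coefficient of $\varpi(h)$ is $\cos(h\omega_\ell)$ for transforms of the same type. For a cosine and a sine transform it is $\sin((h-\frac12)\omega_\ell)$. Summing over $h$ proves (ii). ∎

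**Lemma B.2.** *Consider a fixed number of statistics of the form*
$$\sum_\ell\big(Z_\ell'Q_\ell\xi_\ell-{\sf E}[Z_\ell'Q_\ell\xi_\ell]+\kappa_\ell'\xi_\ell+\widetilde\kappa_\ell'Z_\ell\big),$$
*with nonrandom coefficients whose squared norms sum to at most $C$. Replacing $(Z_\ell,\xi_\ell)$ by i.i.d. ${\sf N}(0,{\sf diag}(\Psi,\Omega))$ vectors changes their joint law by $o(1)$ in the bounded-Lipschitz metric, uniformly in the coefficients.*

**Proof.** The Beveridge–Nelson decomposition (Phillips and Solo, 1992) gives $\nu_t^\circ=\bar Av_t-\Delta\widetilde\nu_t$, where $\widetilde\nu_t$ has absolutely summable coefficients. By (2.5), $s_\ell(\Delta\widetilde\nu)=-\lambda_\ell c_\ell(\widetilde\nu)$. Similarly, $c_\ell(\Delta\widetilde\nu)$ equals $\lambda_\ell s_\ell(\widetilde\nu_{\cdot-1})$ plus multiples of $\widetilde\nu_{-1}$ and $\widetilde\nu_T$ with coefficients $O(T^{-1/2})$.

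As linear maps of $(v_t)$, these remainders have operator norm $O(\lambda_m+\sqrt{m/T})=o(1)$. By the variance bound in the proof of Lemma B.1, replacing $\nu_t^\circ$ by $\bar Av_t$ changes each centred statistic by $o(1)$ in $L^2$.

Each statistic is now a linear form plus a centred quadratic form $\sum_{s,t}v_s'\mathcal Q_{st}v_t$. The basis functions are orthonormal and bounded by $CT^{-1/2}$. Hence the linear coefficients are $O(\sqrt{m/T})$ with bounded sum of squares, and
$$\max_t\sum_s\big(\|\mathcal Q_{st}\|_F^2+\|\mathcal Q_{ts}\|_F^2\big)\le C/T,\qquad \sum_t\|\mathcal Q_{tt}\|_F^2\le Cm/T .$$
The centred diagonal terms are therefore negligible in $L^2$.

What remains is affine in each $v_t$, and we apply Lindeberg's method as in Rotar (1979). Replace the $v_t$ one at a time by standard Gaussian vectors. The coefficient of $v_t$ is independent of $v_t$. Its $L^4$ norm is at most a number $b_t$, where $\max_tb_t=o(1)$ and $\sum_tb_t^2\le C$. For a test function with three bounded derivatives, Taylor's formula bounds the total change by $C\sum_tb_t^3=o(1)$. Smoothing extends this to bounded Lipschitz functions.

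For Gaussian $v_t$, the sequences $(I,-\Gamma)\bar Av_t$ and $(0,I)\bar Av_t$ are independent white noises with covariances $\Psi$ and $\Omega$. Their orthonormal transforms have the stated law. ∎

**Lemma B.3.** *Let $\epsilon=m^{-1}+N^{-1}$. The $k$ smallest eigenvalues of $\widehat\Sigma^{-1}\widehat M$ are $O_P(\epsilon)$, and the others are bounded away from zero in probability. With probability tending to one, bases can be chosen so that $\widetilde\gamma=\gamma+\beta\vartheta$ and $\widetilde\beta=\beta+\widetilde\gamma B'$, where*
$$B=O_P(\epsilon),\qquad \vartheta=O_P(\epsilon^{1/2}),\qquad \widehat\Omega=\Omega+o_P(1).$$
*If $m=O(N)$, then $\widehat\Gamma-\Gamma=O_P(m^{-1/2})$.*

**Proof.** The spectral density of $\nu_t$ is bounded below on a fixed neighbourhood of zero, so ${\sf Var}(\Delta f_t)\succeq cI$. This matrix is block diagonal by Assumption 3.1(i). The variance bound for quadratic forms and ${\sf E}\|\Delta w_t\|^2\le C/N$ give
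$$\widehat\Sigma={\sf Var}(\Delta f_t)+O_P(T^{-1/2}+N^{-1/2}). \tag{B.1}$$

By (A.1) and Lemma B.1, $\gamma'\widehat M\gamma=\Omega+o_P(1)$ and $\beta'\widehat M\beta=O_P(\epsilon)$. The cross block is
$$\beta'\widehat M\gamma=-\frac1m\sum_\ell\lambda_\ell c_\ell(z^\circ)\xi_\ell'+\frac1m\sum_\ell(\eta_\ell+\lambda_\ell a_\ell)\xi_\ell'+\frac1m\sum_\ell\beta'd_\ell a_\ell' .$$
The first term has mean and standard deviation $O(m^{-1})$. The second is $O_P((\epsilon/m)^{1/2})$, by conditioning on $\mathcal N$. The third is $O_P(\epsilon)$ by Cauchy–Schwarz. Thus
$$\widehat M={\sf diag}(0,\gamma'\widehat M\gamma)+O_P(\epsilon).$$

Apply Weyl's and Wedin's inequalities to $\widehat\Sigma^{-1/2}\widehat M\widehat\Sigma^{-1/2}$. This gives the eigenvalue claims, also for $k=0$ and $k=r$, and $\|\Pi_{\widetilde\beta}-\Pi_\beta\|=O_P(\epsilon)$. The space ${\sf sp}(\widetilde\gamma)$ is the $\widehat\Sigma$-orthogonal complement of ${\sf sp}(\widetilde\beta)$, so (B.1) gives $\vartheta=O_P(\epsilon^{1/2})$. The claims for $B$ and $\widehat\Omega$ follow.

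Now let $m=O(N)$. Let $\mathbb Z$, $\mathbb T$ and $\mathbb H$ have rows $\lambda_\ell c_\ell(z^\circ)'$, $\lambda_\ell c_\ell(\tau^\circ)'$ and $\eta_\ell'$. All have Frobenius norm $O_P(1)$. By (A.1) and the bounds on $B$ and $\vartheta$, the response and regressor matrices in Step 2 are $\mathbb H-\mathbb Z$ and $-\mathbb T$, up to errors of norm $O_P(m^{-1/2})$. With $\kappa=\sum_\ell\lambda_\ell^2\asymp1$, Lemma B.1 gives
$$\mathbb T'\mathbb T=\kappa\Omega+O_P(m^{-1/2}),\qquad \mathbb Z'\mathbb T=\kappa\Omega_{z\tau}+O_P(m^{-1/2}),\qquad \mathbb H'\mathbb T=O_P(m^{-1/2}).$$
This proves the last claim. ∎

**Lemma B.4.** *Suppose that $m=O(N)$.*

*(i) ${\sf E}[\|\mathcal M_j^\circ-{\sf diag}(I,\Omega)\|^2\mid\mathcal N]\le C/n_j$ and $\sum_j\|\mathcal M_j-\mathcal M_j^\circ\|^2=o_P(1)$.*

*(ii) $\max_j(\|\mathcal M_j\|+\|\mathcal M_j^{-1}\|)=O_P(1)$, and the same holds for $\mathcal M_j^\circ$.*

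*(iii) $\|\mu_j\|\le Cn_j^{1/2}\bar\lambda_j$ and $\sum_j\|S_j-S_j^\circ\|^2=O_P(m/N)+o_P(1)$. For $\mathcal N$-measurable matrices $Q_j$,*
$${\sf E}\Big[\big\|\textstyle\sum_jQ_j(S_j^\circ-\mu_j)\big\|^2\;\Big|\;\mathcal N\Big]\le C\sum_j\|Q_j\|^2 .$$

*The statements about $\mathcal M_j^\circ$ and $S_j^\circ$ also hold for their Gaussian versions, with $\mu_j=0$.*

**Proof.** For $\ell\in I_j$, write
$$V_j^{-1/2}u_\ell=t_\ell G_jZ_\ell+\bar\eta_\ell,\qquad t_\ell=\lambda_\ell/\bar\lambda_j,\quad G_j=\bar\lambda_jV_j^{-1/2},\quad \bar\eta_\ell=V_j^{-1/2}\eta_\ell .$$
Then $t_\ell$ and $G_j$ are bounded, and
$$G_j\Psi G_j+n_j^{-1}\sum_{\ell\in I_j}\bar\eta_\ell\bar\eta_\ell'=I. \tag{B.2}$$
Apply Lemma B.1 conditionally on $\mathcal N$. The mean of $\mathcal M_j^\circ$ is ${\sf diag}(I,\Omega)+O(\lambda_m)$, and its entries have variance $O(1/n_j)$. Since $\lambda_m^2\le C/n_j$, the first part of (i) follows. In particular, $\max_j\|\mathcal M_j^\circ\|=O_P(1)$. The same lemma gives the variance bound in (iii). It gives the bound on $\mu_j$ because ${\sf E}[Z_\ell\xi_\ell']=O(\lambda_\ell)$.

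By (A.1) and Lemma B.3,
$$\widehat\xi_\ell=\xi_\ell+\zeta_\ell,\qquad \zeta_\ell=a_\ell+\vartheta'\beta'd_\ell,\qquad \widehat u_\ell=u_\ell+\lambda_\ell\Theta\varphi_\ell .$$
Here $\Theta=O_P(1)$ does not depend on $\ell$, and $\varphi_\ell$ stacks $m^{-1/2}c_\ell(\Delta f^\circ)$ and two vectors of type $a_\ell$. The vectors $a_\ell$, $\beta'd_\ell$ and $\varphi_\ell$ have second moments $O(1/m)$. Hence
$$\epsilon_j^2:=n_j^{-1}\sum_{\ell\in I_j}\big(\|\zeta_\ell\|^2+\|\Theta\varphi_\ell\|^2\big)\quad\text{satisfies}\quad\sum_j\epsilon_j^2=O_P(J/m)=o_P(1).$$
As $\|\mathcal M_j-\mathcal M_j^\circ\|\le C(\|\mathcal M_j^\circ\|^{1/2}\epsilon_j+\epsilon_j^2)$, part (i) is proved.

For (ii), it is enough by (i) to show that $\|(\mathcal M_j^\circ)^{-1}\|=O_P(1)$ for fixed $j$, uniformly in $(\eta_\ell)$. Take any sequence of values of this array. Pass to a subsequence on which $t_\ell$, $G_j$, $\bar\eta_\ell$, $\Psi$ and $\Omega$ converge. The limits of the $t_\ell$ are positive. By Lemma B.2, the $(Z_\ell,\xi_\ell)$, $\ell\in I_j$, have a nondegenerate Gaussian limit.

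Let $U$ be the limiting matrix with rows $(t_\ell G_jZ_\ell+\bar\eta_\ell)'$. By (B.2), $U$ is injective on $\ker G_j$. Its action on the orthogonal complement can be chosen arbitrarily by choosing the $Z_\ell$. The $q$ columns formed by the $\xi_\ell$ can also be chosen arbitrarily. Since $n_j\ge r$, some choice makes the combined $n_j\times r$ matrix have full column rank. Its Gram determinant is thus a nonzero polynomial in Gaussian variables, and is almost surely positive. This proves (ii).

Finally,
$$S_j-S_j^\circ=n_j^{-1/2}G_j\Theta\sum_{\ell\in I_j}t_\ell\varphi_\ell\xi_\ell'+n_j^{-1/2}\sum_{\ell\in I_j}V_j^{-1/2}\widehat u_\ell\zeta_\ell' .$$
Lemma B.1 gives ${\sf E}\|\sum_{\ell\in I_j}t_\ell\varphi_\ell\xi_\ell'\|^2\le C(n_j+n_j^2\lambda_m^2)/m\le Cn_j/m$. The squared norms of the first terms therefore sum to $O_P(J/m)$. By Cauchy–Schwarz, those of the second terms sum to at most
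$$\max_j\|K_j\|\sum_\ell\|\zeta_\ell\|^2=O_P(m/N)+o_P(1).$$
This completes (iii). ∎

**Lemma B.5.** *Suppose that $m=O(N)$ and the $\widetilde K_j$ are regular. Let $\widetilde P_j$ and $Q_j$ be $\mathcal N$-measurable, with $\sum_j\|\widetilde P_j\|^2+\max_j\|Q_j\|\le C$. Then*
$$\sum_j\widetilde P_j\widetilde K_j^{-1}Q_jS_j=O_P(1),\qquad \sum_{j>L}\widetilde P_j(\widetilde K_j^{-1}-I)Q_jS_j=o_L(1).$$

**Proof.** Write $S_j=(S_j^\circ-\mu_j)+\mu_j+(S_j-S_j^\circ)$, and note that $\sum_j\|\mu_j\|^2\le C\sum_\ell\lambda_\ell^2\le C$. Lemma B.4(iii) and Cauchy–Schwarz show that $\sum_j\widetilde P_jQ_jS_j$ and $\sum_j\|\widetilde P_j\|^2\|S_j\|^2$ are both $O_P(1)$. The second sum in the statement has norm at most
$$C\max_j\|\widetilde K_j^{-1}\|\Big(\sum_{j>L}\|\widetilde K_j-I\|^2\Big)^{1/2}\Big(\sum_j\|\widetilde P_j\|^2\|S_j\|^2\Big)^{1/2}.$$
This is $o_L(1)$. For $L=0$ it is $O_P(1)$, which proves the first assertion. ∎
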